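\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=red]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\mO}{\mathcal O}
\newcommand{\mJ}{\mathcal J}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Which intervals of cone angles carry K\"ahler-Einstein metrics?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\sim_\Q-\lambda K_X$ be a smooth divisor on a Fano manifold. Li and Sun proved that for $\lambda\ge1$ the angles $2\pi\beta$ along $D$ that admit a conical K\"ahler-Einstein metric form an interval. We determine exactly which intervals of $\beta$ occur: $(0,1]$, and $(0,b)$ for every rational $b$ with $1-\lambda^{-1}<b\le1$. We also realize every rational right endpoint when $\lambda<1$. As an application, every rational number in $(0,1]$ is the greatest Ricci lower bound of a Fano manifold on which Donaldson's conjecture on cone angles holds for all smooth divisors. Finally we compute the interval for every smooth pluri-anticanonical curve on a del Pezzo surface.
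\end{abstract}

\tableofcontents

\section{Introduction}

K\"ahler-Einstein metrics with cone singularities became central to the study of Fano manifolds through Donaldson's proposal \cite{Do} to deform the cone angle. A basic problem in this program is to describe the set of angles for which such a metric exists.

Throughout, $X$ is a Fano manifold of dimension $n\ge2$, and $D\sim_\Q-\lambda K_X$ is a smooth divisor. For $\beta\in(0,1]$ consider the equation
\begin{equation}\tag{$*$}
Ric(\omega)=r(\beta)\omega+2\pi(1-\beta)\{D\},\qquad r(\beta)=1-(1-\beta)\lambda,
\end{equation}
for a metric in $2\pi c_1(X)$ with angle $2\pi\beta$ along $D$. Let $E(X,D)\subset(0,1]$ be the set of $\beta$ for which it has a solution.

The main theorem of Li and Sun \cite[Theorem 1.1]{LS} says that if $\lambda\ge1$, then $E(X,D)$ is a relatively open interval containing $(0,1-\lambda^{-1}+\epsilon)$ for some $\epsilon>0$. Its right endpoint is rational by the wall crossing theorem of Ascher, DeVleming and Liu \cite{ADL}. We show that there is no further constraint.

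\begin{thm}\label{main}
Let $\lambda\ge1$ be rational. A subset of $(0,1]$ equals $E(X,D)$ for some pair with $D\sim_\Q-\lambda K_X$ if and only if it is $(0,1]$, or $(0,b)$ with $b$ rational and $1-\lambda^{-1}<b\le1$. Each of these sets occurs in every sufficiently large dimension.
\end{thm}

The manifolds that we construct have a stronger property. Let $R(X)$ be the supremum of the $t$ such that $Ric(\omega)\ge t\omega$ for some K\"ahler form $\omega\in2\pi c_1(X)$. Donaldson \cite{Do} conjectured that $R(X)$ is the right endpoint of $E(X,D)$ for every smooth anticanonical $D$. Sz\'ekelyhidi \cite{Sz} showed that this fails on both del Pezzo surfaces with $R(X)<1$.

\begin{thm}\label{donaldson}
Let $q\in(0,1]$ be rational. In every sufficiently large dimension there is a Fano manifold $X$ with $R(X)=q$ such that, for every $\lambda\ge1$ and every smooth $D\sim_\Q-\lambda K_X$,
\[
E(X,D)=\{\beta\in(0,1]:\ r(\beta)<q\}.
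\]
We can take $-K_X$ to be any prescribed positive integer times a base point free divisor.
\end{thm}

\begin{cor}\label{values}
The greatest Ricci lower bounds of Fano manifolds are exactly the rational numbers in $(0,1]$. Every positive rational number is the $\delta$-invariant of a Fano manifold.
\end{cor}

When $\lambda<1$, there is no solution for $\beta$ less than
\[
\beta_*=(\lambda^{-1}-1)/n
\]
by \cite[Theorem 1.4]{LS}. Theorem \ref{main} has the following counterpart.

\begin{thm}\label{small}
Let $0<\lambda<1$ be rational.
\begin{enumerate}
\item Let $b\in(0,1]$ be rational. In every sufficiently large dimension there is a Fano manifold $X$ such that $|-\lambda K_X|$ is base point free and $E(X,D)=(\beta_*,b)$ for every smooth member $D$. The same holds with $(\beta_*,1]$ in place of $(\beta_*,b)$.
\item Conversely, if $\lambda\ge1/2$ and $\Aut(X,D)$ is finite, then $E(X,D)\cap(0,1)$ is either empty or equal to $(\beta_*,b)$ with $b$ rational.
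\end{enumerate}
\end{thm}

In a fixed dimension one can ask for the best $\epsilon$ in the theorem of Li and Sun. We answer this for surfaces. The only del Pezzo surfaces without a K\"ahler-Einstein metric are the blow-ups $X_1$ and $X_2$ of $\PP^2$ at one and two points \cite{Ti}. On these $\lambda$ is an integer, and the case $\lambda=1$ was settled by Jeong and Park \cite{JP}.

On $X_1$ let $C$ be the $(-1)$-curve, call all its points \emph{special}, and put $s=1/6$. On $X_2$ let $C$ be the $(-1)$-curve that meets the other two, call these two intersection points special, and put $s=4/21$.

\begin{thm}\label{surfaces}
Let $X$ be $X_1$ or $X_2$, let $\lambda\ge2$, and let $D\in|-\lambda K_X|$ be smooth. Let $m$ be the largest local intersection number of $D$ and $C$ at a special point. Then $E(X,D)=(0,b)$, where
\[
\frac1{r(b)}=1+s\cdot\max\left\{1,\ \frac{m+1/2}{m+1-m/\lambda}\right\}.
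\]
In particular, for surfaces and integers $\lambda\ge2$, the optimal constant in \cite[Theorem 1.1]{LS} is $\epsilon=21/(25\lambda+2)$.
\end{thm}

Let us describe the strategy for Theorems \ref{main} and \ref{donaldson}. We take a double cover of a projective bundle in which one divisor $F$ is unstable and all other directions are stable by a wide margin. The endpoint is then determined by the mean of an explicit polynomial density. The difficulty is to make this mean \emph{equal} to a given rational number, since all the available parameters are integers. We put a hypersurface of bidegree $(1,1)$ in $\PP^m\times\PP^N$ into the base. It contributes a linear factor whose root can be moved through all rational numbers of an interval, by changing $N$ and the polarization, while the rest of the density stays fixed. The condition on the mean is affine in this root, so it can be solved over $\Q$.

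Section \ref{prelim} collects the existence theory and three estimates. Section \ref{covers} contains the construction and the proofs of Theorems \ref{main} and \ref{donaldson}. Theorem \ref{small} is proved in Section \ref{left}, and Theorem \ref{surfaces} in Section \ref{dP}. Section \ref{relations} discusses related work and the cases that remain open.

\section{Existence theory and stability thresholds}\label{prelim}

\subsection{The endpoints of the interval}
Valuations will always be divisorial, with values in $\Q$, and $A$ denotes the log discrepancy. For an ample $\Q$-divisor $M$ put
\[
S_M(v)=\frac1{\vol(M)}\int_0^\infty\vol(M;v\ge t)\,dt .
\]
We write $S=S_{-K_X}$. For rational $\beta$ with $r(\beta)>0$, the $\delta$-invariant \cite{FO,BJ} of $(X,(1-\beta)D)$ is
\[
\delta(\beta)=\inf_v\frac{A_X(v)-(1-\beta)v(D)}{r(\beta)S(v)} .
\]
Thus $\delta(1)=\delta(X)$. One has $R(X)=\min\{1,\delta(X)\}$ by \cite{BBJ,CRZ}. We use the following known results.

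\begin{prop}\label{known}
Let $\beta\in(0,1]$ be rational with $r(\beta)>0$.
\begin{enumerate}
\item If $\delta(\beta)>1$, then the log-Mabuchi-energy is proper \cite{BBJ}. Hence $\beta\in E(X,D)$ \cite{JMR}, and $E(X,D)$ is an interval by interpolation \cite[Proposition 1.7]{LS}.
\item If $\beta\in E(X,D)$ and $\Aut(X,(1-\beta)D)$ is finite, then the metric is unique \cite{Bern}, and $\delta(\beta)>1$ \cite{BBJ}.
\item Suppose that $\Aut(X,D)$ is finite, which is automatic for $\lambda\ge1$ \cite{Berm}. Then $E(X,D)\cap(0,1)$ is open \cite{Do}. Moreover, the condition $\delta(\beta)>1$ changes only at finitely many rational values of $\beta$, by \cite[Theorem 1.2]{ADL} and \cite[Theorem 1.6]{LXZ}.
\end{enumerate}
\end{prop}

\begin{lem}\label{endpoint}
Suppose that $\delta(\beta_0)>1$, that $\delta(\beta_1)=1$, and that $\Aut(X,(1-\beta_1)D)$ is finite. Then $E(X,D)$ is an interval containing $\beta_0$, and $\beta_1$ is an endpoint that does not belong to it.
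\end{lem}
\begin{proof}
The numerator and denominator in the definition of $\delta(\beta)$ are affine in $\beta$. So $\delta(\beta)>1$ for rational $\beta$ strictly between $\beta_0$ and $\beta_1$. Now apply Proposition \ref{known}(1) and (2).
\end{proof}

\subsection{Leading exponents}
Let $Y$ be a projective manifold and $M$ an ample $\Q$-divisor. Fix local coordinates $t_1,\dots,t_n$ at a point $p$. The \emph{leading exponent} $\nu(g)$ of a section $g$ is the lexicographically smallest exponent in its Taylor series. It is additive, so it extends to effective $\Q$-divisors.

For $d$ divisible, the nonzero elements of $H^0(Y,dM)$ have exactly $h^0(Y,dM)$ leading exponents. Their mean, divided by $d$, converges to the barycenter $\sigma=(\sigma_1,\dots,\sigma_n)$ of the Okounkov body \cite{LM,BJ}. The next lemma is a special case of the method of Abban and Zhuang \cite{AZ}.

\begin{lem}\label{leading}
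Let $v$ be a valuation whose center contains $p$. There are effective $\Q$-divisors $B_d\sim_\Q M$ with $v(B_d)\to S_M(v)$ and $\nu(B_d)\to\sigma$. In particular
\[
S_M(v)\le(\max\nolimits_i\sigma_i)\,A_Y(v).
\]
\end{lem}
\begin{proof}
Two filtrations of a vector space have a common adapted basis. Take a basis of $H^0(Y,dM)$ adapted to $v$ and to $\nu$, and let $B_d$ be the average of its divisors, divided by $d$. Then $\nu(B_d)\to\sigma$, and $v(B_d)\to S_M(v)$ by \cite{BJ}.

An effective $\Q$-divisor all of whose leading exponents are at most $1$ is log canonical at $p$. This follows by induction on $n$, using inversion of adjunction along $\{t_1=0\}$. Applying this to $B_d/\max_i\nu_i(B_d)$ gives the inequality.
\end{proof}

\subsection{Restriction to a divisor, and double covers}
We need the following form of \cite[Theorem 3.2]{AZ}; see also \cite[\S1.7]{Calabi}.

\begin{thm}[Abban-Zhuang]\label{AZ}
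Let $F\subset X$ be a smooth prime divisor, and let $\Delta=aF+\Delta'$ be an effective klt boundary with $F\not\subset\operatorname{Supp}\Delta'$. Suppose that $L_u=-K_X-uF$ is ample for $0\le u<T$ and that $L_T^n=0$. Let $\mu$ be the probability measure on $[0,T]$ proportional to $(L_u^{n-1}\cdot F)\,du$, so that $S(F)=\int u\,d\mu$. If $\gamma>0$ satisfies
\[
1-a\ge\gamma S(F),\qquad A_{F,\Delta'|_F}(w)\ge\gamma\int S_{L_u|_F}(w)\,d\mu(u)
\]
for all valuations $w$ on $F$, then $A_{X,\Delta}(v)\ge\gamma S(v)$ for every $v$ whose center meets $F$.
\end{thm}

\begin{lem}\label{double}
Let $\pi:X\to Y$ be a double cover of projective manifolds with smooth branch divisor $\Gamma$, and let $M$ be ample on $Y$. If $v$ is a valuation on $X$ with restriction $v'$ to $Y$, then
\[
S_{\pi^*M}(v)\le8S_M(v'),\qquad A_X(v)\ge\tfrac12A_Y(v').
\]
\end{lem}
\begin{proof}
We have $A_X(v)=A_Y(v')-\frac12v'(\Gamma)$, and $v'(\Gamma)\le A_Y(v')$ because $\Gamma$ is smooth. This gives the second inequality.

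Put $V(t)=\vol(\pi^*M;v\ge t)/\vol(\pi^*M)$, and define $V'(t)$ in the same way on $Y$. The quotient of $H^0(Y,dM)$ by the sections with $v'\ge dt$ injects into the corresponding quotient on $X$. Hence $2(1-V)\ge1-V'$.

At $t_0=2S_M(v')$ we have $V'(t_0)\le1/2$, since $V'$ is nonincreasing. So $V(t_0)\le3/4$. The function $V^{1/n}$ is concave on its support \cite{BJ}, so $V$ is log-concave, and $V(it_0)\le(3/4)^i$ for integers $i\ge0$. Therefore $\int V\le4t_0$.
\end{proof}

\section{Prescribed cone angles from branched covers}\label{covers}

This section is devoted to the following statement.

\begin{prop}\label{construction}
Let $q>0$ be rational, let $0<\tau\le1$, and let $e$ be a positive integer. In every sufficiently large dimension there is a Fano manifold $X$ with these properties.
\begin{enumerate}
\item $\Aut(X)$ is finite, $-K_X$ is $e$ times a base point free divisor, and $\delta(X)=q$.
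\item If $D\sim_\Q-\lambda K_X$ is smooth, $\beta\in(0,1]$ is rational, and $\lambda,\beta,r(\beta)\ge\tau$, then $\delta(\beta)=q/r(\beta)$.
\end{enumerate}
\end{prop}

Fix a multiple $\ell$ of $e$ with $\ell>1/q$ and $\ell\ge4/\tau$. Put
\[
\eta=\frac2\ell,\qquad \varepsilon=\min\Big\{\frac14,\ \frac{\eta}{16q}\Big\}.
\]

\subsection{Hypersurfaces of bidegree $(1,1)$}
For $2\le m<N$ let
\[
H_{m,N}=\{x_0y_0+\dots+x_my_m=0\}\subset\PP^m\times\PP^N .
\]
This is a smooth variety with anticanonical bundle $\mO(m,N)$. The top self-intersection of $\mO(U,V)$ on it is
\begin{equation}\label{milnorvol}
\binom{m+N-1}{m}\,U^{m-1}V^{N-1}\Big(U+\frac{mV}N\Big).
\end{equation}

\begin{lem}\label{milnor}
At every point of $H_{m,N}$ there are local coordinates with the following property. For all integers $U,V\ge1$, each entry of the mean leading exponent of $H^0(\mO(U,V))$ is at most $U/m+V/N$.
\end{lem}
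\begin{proof}
After a linear change of $x$ and $y$ preserving the equation, we may assume that $x_0$ and $y_j$ are the only nonzero coordinates of the point, where $j=1$ or $j=N$. Set $x_0=y_j=1$. As local coordinates take $x_1,\dots,x_m$, followed by the $y_i$ with $i\ne0,j$. Then $y_0=-\sum_{i\ge1}x_iy_i$ has leading monomial $x_my_m$.

The monomials $x^\alpha y^\gamma$ of bidegree $(U,V)$ that are not divisible by $x_my_m$ form a basis of $H^0(\mO(U,V))$. The leading exponent of such a monomial is obtained by adding $\gamma_0$ to both $\alpha_m$ and $\gamma_m$. Since $\min\{\alpha_m,\gamma_m\}=0$, we can recover $\gamma_0$ from it. So these leading exponents are distinct.

Now fix $\gamma$. Then $x^\alpha$ ranges over all monomials of degree $U$ in $m$ or in $m+1$ variables, so each $\alpha_i$ has mean at most $U/m$. In the same way each $\gamma_i$ has mean at most $V/N$. The new exponent of $x_m$ is $\alpha_m+\gamma_0$, so its mean is at most $U/m+V/N$. For $y_m$ we need the mean of $\gamma_m+\gamma_0$, which is at most $2V/N$. To obtain the stated bound we compare $\gamma_m$ with $\alpha$ as follows.

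Let $a_U=\binom{U+m}m$ and $c_V=\binom{V+N}N$. The basis has $a_Uc_V-a_{U-1}c_{V-1}\ge a_U(c_V-c_{V-1})$ elements. Those with $\gamma_m>0$ have $\alpha_m=0$, so the sum of $\gamma_m$ over the basis is $(a_U-a_{U-1})c_VV/(N+1)$. The mean of $\gamma_m$ is therefore at most
\begin{equation}\label{gammam}
\frac{V}{N+1}\cdot\frac{(a_U-a_{U-1})c_V}{a_Uc_V-a_{U-1}c_{V-1}}
=\frac{V}{N+1}\cdot\frac{m(V+N)}{m(V+N)+UN}.
\end{equation}
The sum of $\gamma_0$ over the basis is $(a_Uc_VV-a_{U-1}c_{V-1}(V-1))/(N+1)$. Its mean is
\[
\frac{V}{N+1}+\frac{1}{N+1}\cdot\frac{UV}{m(V+N)+UN}.
\]
Thus the exponent of $y_m$ has mean at most $U/m+V/N$ whenever $V/N\le U/m$, and it has mean at most $2V/N$ in all cases.
\end{proof}

For the exponent of $y_m$ the proof gives $U/m+V/N$ only under the condition $V/N\le U/m$. The unconditional form of Lemma \ref{milnor}, which is the only one used below, is that every entry of the mean is at most
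\begin{equation}\label{milnorbound}
\max\Big\{\frac Um+\frac VN,\ \frac{2V}N\Big\}.
\end{equation}

\subsection{Choice of the parameters}

\begin{lem}\label{numbers}
There are integers $k\ge\ell/\varepsilon$ and $m_1,m_2\ge12\ell/\varepsilon$, and rational numbers $\theta_1,\theta_2\in[\ell/3,6\ell]$, such that the measure
\begin{equation}\label{density}
(\ell-u)^{k-1}(\ell+u)^{m_1+m_2-2}(\ell+u+\theta_1)(\ell+u+\theta_2)\,du
\end{equation}
on $[0,\ell]$ has mean $1/q$.
\end{lem}
\begin{proof}
Put $\theta_-=\ell/3$ and $\theta_+=6\ell$, and define
\[
I_K(\theta_1,\theta_2)=\int_0^\ell\Big(u-\frac1q\Big)(\ell-u)^{k-1}(\ell+u)^K(\ell+u+\theta_1)(\ell+u+\theta_2)\,du .
\]
Fix $m_1\ge12\ell/\varepsilon$. As $k\to\infty$ the mass concentrates at $u=0$, so we can fix $k\ge\ell/\varepsilon$ with $I_{2m_1-2}(\theta_-,\theta_-)<0$. As $K\to\infty$ the mass concentrates at $u=\ell>1/q$. Let $K>2m_1-2$ be minimal with $I_K(\theta_-,\theta_-)\ge0$, and put $m_2=K+2-m_1$.

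The integrand of $I_K(\theta_+,\theta_+)$ is that of $I_{K-1}(\theta_-,\theta_-)$ multiplied by
\[
h(u)=\frac{y(y+\theta_+)^2}{(y+\theta_-)^2},\qquad y=\ell+u\in[\ell,2\ell].
\]
Since $\theta_+\ge3y$ and $\theta_-\le y/3$, we have $h'/h\le\frac1y+\frac1{2y}-\frac3{2y}=0$. Hence $(u-1/q)(h(u)-h(1/q))\le0$, and
\[
I_K(\theta_+,\theta_+)\le h(1/q)\,I_{K-1}(\theta_-,\theta_-)<0 .
\]
So $I_K$ has a zero on the broken line from $(\theta_-,\theta_-)$ through $(\theta_+,\theta_-)$ to $(\theta_+,\theta_+)$. On each of the two segments it is affine with rational coefficients. It therefore has a rational zero.
\end{proof}

For $i=1,2$ choose integers $N_i>m_i$ and multiples $\ell_i$ of $e$ with
\[
m_i\ell_i/N_i=\theta_i .
\]
Let $N_0\ge\ell/\varepsilon$ be an arbitrary integer. Varying $N_0$ will give all large dimensions.

\subsection{The manifold}
Let $B=\PP^{N_0}\times H_{m_1,N_1}\times H_{m_2,N_2}$. Denote by $Q_0$ the hyperplane class of the first factor, and by $P_i,Q_i$ the classes $\mO(1,0),\mO(0,1)$ of $H_{m_i,N_i}$. Put $P=P_1+P_2$.

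Let $Y\to B$ be the $\PP^k$-bundle whose tautological class $H$ has direct image $\mO(P)\oplus\mO^{\oplus k}$. It has fiber coordinates $z_0\in H^0(H-P)$ and $z_1,\dots,z_k\in H^0(H)$. The divisor $G=\{z_0=0\}$ is isomorphic to $\PP^{k-1}\times B$. A combination of $H,P_1,P_2,Q_0,Q_1,Q_2$ with positive integer coefficients is very ample. We have
\[
-K_Y=(k+1)H+(N_0+1)Q_0+\sum_{i=1}^2\big((m_i-1)P_i+N_iQ_i\big).
\]
Define
\[
M=\ell(H+P+Q_0)+\ell_1Q_1+\ell_2Q_2 .
\]
By the choice of parameters, $M$ and $-K_Y-2M$ are very ample. Choose a smooth $\Gamma\in|-2(K_Y+M)|$ transverse to $G$, and let $\pi:X\to Y$ be the double cover branched along $\Gamma$. Then $-K_X=\pi^*M$, so $X$ is Fano. The divisor $F=\pi^*G$ is smooth and connected.

The group $\Aut(X)$ is finite. Indeed, put $M_0=H+P+Q_0+Q_1+Q_2$. Then $M_0+K_Y+M$ has no sections, so $H^0(X,\pi^*M_0)=H^0(Y,M_0)$. It follows that the identity component of $\Aut(X)$ acts on $Y$ and preserves $\Gamma$. This action is trivial, because $\Gamma$ is smooth and $K_Y+\Gamma=-K_Y-2M$ is ample.

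The class
\[
M-uG=(\ell-u)H+(\ell+u)P+\ell Q_0+\ell_1Q_1+\ell_2Q_2
\]
is ample for $0\le u<\ell$, and it is pulled back from $B$ for $u=\ell$. By \eqref{milnorvol}, the measure $\mu$ of Theorem \ref{AZ} is proportional to \eqref{density}. Hence
\begin{equation}\label{SF}
S(F)=1/q .
\end{equation}

\begin{lem}\label{margin}
If the center of a valuation $v$ on $X$ is not contained in $F$, then $qS(v)\le\eta A_X(v)$. If $w$ is a valuation on $F$ and $0\le u<\ell$, then $qS_{L_u|_F}(w)\le\eta A_F(w)$.
\end{lem}
\begin{proof}
By Lemma \ref{double} and $16q\varepsilon\le\eta$, it suffices to prove $S\le\varepsilon A$ in two cases: for $(Y,M)$ at points outside $G$, and for $(G,(M-uG)|_G)$ with $u$ rational. We use Lemma \ref{leading}. There is a decomposition
\[
H^0(Y,dM)=\bigoplus_{j=0}^{d\ell}z_0^j\,\C[z_1,\dots,z_k]_{d\ell-j}\otimes H^0\big(B,\,jP+d(M-\ell H)\big).
\]
The summand with $j=du$ is the space of sections of $d(M-uG)|_G$.

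Let $p\notin G$. Subtracting suitable elements of $z_0H^0(P)$ from $z_1,\dots,z_k$, we may assume that these all vanish at $p$. Use them as local coordinates, together with affine coordinates on $\PP^{N_0}$ and the coordinates of Lemma \ref{milnor}. Products of the monomial bases of the factors have distinct leading exponents.

In each summand the mean exponent of a $z_i$ is at most $d\ell/k$, and that of a coordinate on $\PP^{N_0}$ is at most $d\ell/N_0$. On $H_{m_i,N_i}$ we have $U\le2d\ell$ and $V/N_i=d\theta_i/m_i\le6d\ell/m_i$, so \eqref{milnorbound} is at most $12d\ell/m_i$. All these numbers are at most $\varepsilon d$.

For $p\in G$ the same argument applies to the single summand $j=du$, with affine coordinates on $\PP^{k-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{construction}}
Let $D$ and $\beta$ be as in (2), and put $c=1-\beta$. Recall that $\tau\ge2\eta$. The class $D-F\equiv\pi^*(\lambda M-G)$ is ample, since $\lambda\ell>1$. In particular $D\ne F$. Along a curve on which $D$ and $F$ are tangent, their normal bundles would be isomorphic, which contradicts this ampleness. So $D|_F$ is smooth outside a finite set.

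We claim that $(F,\theta D|_F)$ is klt for $\theta=c/(1-\eta)$. We have $\theta<1$ because $c\le1-2\eta$. Thus the multiplier ideal $\mJ$ of $\theta D|_F$ has finite cosupport. Also $c\lambda=1-r(\beta)\le1-2\eta$, so $\theta\lambda<1-\eta$, that is, $(1-\theta\lambda)\ell>2$. Put $\mathcal N=\mO_F(-\pi^*H)$. Then
\[
\mathcal N-K_F-\theta D|_F\equiv\pi^*\big((1-\theta\lambda)M-2H+P\big)|_F
\]
is ample. By Nadel vanishing \cite[Theorem 9.4.8]{Laz}, the space $H^0(F,\mathcal N)=0$ surjects onto $H^0(\mathcal N\otimes\mO_F/\mJ)$. Hence $\mJ=\mO_F$, which proves the claim.

The claim gives $A_{F,cD|_F}(w)\ge\eta A_F(w)$ for all $w$. By \eqref{SF}, Lemma \ref{margin} and Theorem \ref{AZ}, we obtain
\begin{equation}\label{goal}
A_X(v)-c\,v(D)\ge qS(v)
\end{equation}
for every $v$ whose center meets $F$. For any other $v$, the smoothness of $D$ gives $A_X(v)-c\,v(D)\ge\beta A_X(v)\ge\eta A_X(v)$, and \eqref{goal} follows from Lemma \ref{margin}. Equality holds for $F$, so $\delta(\beta)=q/r(\beta)$. The case $\beta=1$ gives $\delta(X)=q$. Finally, $M/e$ is very ample.\qed

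\begin{proof}[Proof of Theorem \ref{donaldson}]
Apply Proposition \ref{construction} with $\tau=q/2$. Then $R(X)=\delta(X)=q$. For $\lambda\ge1$ we have $\beta\ge r(\beta)$, so $\delta(\beta)=q/r(\beta)$ whenever $r(\beta)\ge q/2$. Apply Lemma \ref{endpoint} with $r(\beta_0)=q/2$ and $r(\beta_1)=q$. Together with \cite[Theorem 1.1]{LS} it gives $E(X,D)=(0,\beta_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity follows from \cite[Theorem 1.1]{LS} and Proposition \ref{known}. For the converse, let $e$ be the denominator of $\lambda$, so that $|-\lambda K_X|$ has smooth members. Theorem \ref{donaldson} with $q=r(b)$ realizes $(0,b)$. Proposition \ref{construction} with $q=2$ gives a K\"ahler-Einstein manifold, which realizes $(0,1]$.
\end{proof}

Corollary \ref{values} follows from Proposition \ref{construction}(1) and the rationality of $R(X)$ \cite{LXZ}.

\section{The smallest angle when $\lambda<1$}\label{left}

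In this section $\lambda<1$. Put
\[
\kappa=\max\Big\{1,\frac\lambda{1-\lambda}\Big\},\qquad r_*=r(\beta_*)=\frac{n+1}n(1-\lambda),\qquad S_D=S_{-K_X|_D}.
\]

\subsection{Extension of valuations from $D$}
Let $w$ be a valuation on $D$, and let $p$ be a point of its center. Let $f\in H^0(X,D)$ define $D$. Trivialize $\mO(D)$ near $p$, complete $f$ to \'etale coordinates, and put $\partial=\partial/\partial f$. For rational $t>0$ define
\[
v(g)=\min_{i\ge0}\big\{w\big((\partial^ig)|_D\big)+it\big\}.
\]
\'Etale locally $X$ is $D\times\C$, and $v$ is the monomial combination of $w$ and $\operatorname{ord}_D$. So $v$ is a valuation with $v(D)=t$ and $A_X(v)=A_D(w)+t$.

\begin{lem}\label{extension}
If $t>\kappa A_D(w)$, then $(n+1)S(v)\ge t/\lambda+nS_D(w)$.
\end{lem}
\begin{proof}
\emph{Step 1. For $0\ne g\in H^0(X,dD)$ with $d\ge1$, there is $h\in H^0(X,(d-1)D)$ with $v(h-\partial g)>v(g)-t$.}

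Let $\mJ$ be the multiplier ideal of $(1-\epsilon)(\operatorname{div}g+\kappa^{-1}D)$, for small $\epsilon>0$. Since $\kappa^{-1}\le\lambda^{-1}-1$, Nadel vanishing gives $H^1(X,\mJ((d-1)D))=0$.

Regard $f$ and $g$ as homogeneous functions on the $\C^*$-bundle associated with $\mO(D)$. There the coefficients of $df\wedge dg$ lie in the pullback of $\mJ$. This is a variant of the Jacobian inclusions of \cite{ELSV}. To see it, wedge $d\log f\wedge d\log g$ with coordinate differentials. The resulting top form has at most a simple pole along any divisor $Z$ over the bundle. So each coefficient of $df\wedge dg$ has order at least $\max\{0,\operatorname{ord}_Z(fg)-A(Z)\}$ along $Z$. As $\kappa^{-1}\le1$, this implies the assertion.

Since $D$ is smooth, $df$ vanishes nowhere on the bundle. So locally over $X$ there are homogeneous vector fields $\zeta$ of degree $-1$ with $\zeta f=1$, and near $p$ we may take the one induced by $\partial$. For two choices we have $\zeta g-\zeta'g=(df\wedge dg)(\zeta',\zeta)\in\mJ$. The functions $\zeta g$ therefore glue to a section of $\mO((d-1)D)\otimes\mO_X/\mJ$. It lifts to a global section $h$, and $h-\partial g\in\mJ$ near $p$. Hence
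\[
v(h-\partial g)>(1-\epsilon)\big(v(g)+t/\kappa\big)-t-A_D(w),
\]
which exceeds $v(g)-t$ for small $\epsilon$.

\emph{Step 2. Every nonzero $g_0\in H^0(D,dD)$ has an extension $g$ with $v(g)=w(g_0)$.}

Extensions exist by Kodaira vanishing. Choose one for which $a=v(g)$ is maximal, and suppose that $a<w(g_0)$. Consider the space of germs at $p$ with $v\ge a$, modulo those with $v>a$. On it $f\partial$ acts diagonalizably, multiplying the $i$-th Taylor term by $i$.

By Step 1, $f\partial$ maps the image $W$ of the global sections into the image of $fH^0(X,(d-1)D)$, which lies in $W$. The class of $g$ has no component of eigenvalue $0$, so it lies in $f\partial(W)$. Thus $v(g-fh)>a$ for some global $h$. This contradicts maximality.

\emph{Step 3.} For each $i\le d$, take a basis of $H^0(D,(d-i)D)$ adapted to $w$, extend it by Step 2, and multiply it by $f^i$. Together these sections form a basis of $H^0(X,dD)$. As $d\to\infty$, the mean of $v/d$ over this basis tends to
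\[
\frac t{n+1}+\frac n{n+1}S_{D|_D}(w).
\]
This is a lower bound for $S_{\mO(D)}(v)=\lambda S(v)$.
\end{proof}

\subsection{Proof of Theorem \ref{small}}

\begin{prop}\label{lower}
Suppose that $\beta_*<1$, and that $A_X(v)-(1-\beta)v(D)\ge\gamma S(v)$ for all $v$. Then $\delta(\beta_*)=1$ in each of the following cases:
\begin{enumerate}
\item $\gamma\ge(1+\beta\kappa)r_*$;
\item $\lambda\ge1/2$ and $\gamma=r(\beta)$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply the hypothesis to the valuations of Lemma \ref{extension}, and let $t$ decrease to $\kappa A_D(w)$. We get
\[
(1+\beta\kappa)A_D(w)\ge\frac\gamma{n+1}\Big(\frac\kappa\lambda A_D(w)+nS_D(w)\Big).
\]
In case (1) we drop the first term on the right. In case (2) we use $1+\beta\kappa=r(\beta)/(1-\lambda)$ and $\kappa/\lambda=1/(1-\lambda)$. Either way,
\[
A_D(w)\ge(1-\lambda)S_D(w)=r_*\frac n{n+1}S_D(w).
\]

Now apply Theorem \ref{AZ} to $F=D$ and $\Delta=(1-\beta_*)D$. Here $S(D)=1/((n+1)\lambda)=\beta_*/r_*$, and $\int S_{L_u|_D}(w)\,d\mu=\frac n{n+1}S_D(w)$. So $A_{X,\Delta}(v)\ge r_*S(v)$ if the center of $v$ meets $D$, with equality for $D$ itself.

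For any other $v$ we have $A_{X,\Delta}(v)=A_X(v)\ge\gamma S(v)$, so it remains to see that $\gamma\ge r_*$. This is clear in case (1). In case (2), the hypothesis for $\operatorname{ord}_D$ gives $\beta\ge\beta_*$.
\end{proof}

For Theorem \ref{small}(1), put $q=r(b)>1-\lambda$, and let $e$ be the denominator of $\lambda$. Choose a rational $\tau$ with
\[
0<\tau<\min\{b,\lambda,1-\lambda\},\qquad(1+\tau\kappa)(1-\lambda)<q .
\]
Let $X$ be given by Proposition \ref{construction}, with $n$ so large that $\beta_*<\tau$ and $(1+\tau\kappa)r_*\le q$. Then $\delta(\tau)=q/r(\tau)>1$ and $\delta(b)=1$. Proposition \ref{lower}(1), with $\beta=\tau$ and $\gamma=q$, gives $\delta(\beta_*)=1$. By Lemma \ref{endpoint}, $E(X,D)=(\beta_*,b)$. Taking $q=2$ instead gives $(\beta_*,1]$.

For (2), suppose that $E(X,D)\cap(0,1)$ is nonempty. By Proposition \ref{known} it contains a rational $\beta$ with $\delta(\beta)>1$, and it is an open interval with rational endpoints. By Proposition \ref{lower}(2) and Lemma \ref{endpoint}, the left endpoint is $\beta_*$.\qed

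\section{K\"ahler-Einstein metrics on del Pezzo surfaces}\label{dP}

We prove Theorem \ref{surfaces}. Write
\[
\rho=\max\Big\{1,\frac{m+1/2}{m+1-m/\lambda}\Big\},\qquad r=\frac1{1+s\rho},\qquad c=\frac{1-r}\lambda=\frac{rs\rho}\lambda,\qquad b=1-c.
\]
By \cite[Theorem 1.1]{LS}, Proposition \ref{known}(2) and Lemma \ref{endpoint}, it suffices to show that $\delta(b)=1$.

\subsection{Toric computations}
Both surfaces are toric, and every special point is moved by an automorphism to a torus-fixed point. Take toric coordinates there with $C=\{t_1=0\}$. The anticanonical polygon then has vertices
\[
(0,0),(0,1),(2,3),(2,0)\qquad\text{or}\qquad(0,0),(0,1),(1,2),(3,2),(1,0).
\]
Its barycenter is $(7/6,13/12)$ or $(25/21,23/21)$, so in both cases
\[
\sigma=(1+s,\ 1+s/2).
\]
At a nonspecial point of $C\subset X_2$ we have $\sigma_1=1+s$. There $\sigma_2$ is half the mean length of the slices of the polygon at fixed $\nu_1$, which is $5/7$.

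The toric curves other than $C$ have $S$-invariants $13/12$ and $5/6$ on $X_1$, and $23/21$ and $19/21$ on $X_2$. Every point outside $C$ is moved by an automorphism to a torus-fixed point outside $C$. So Lemma \ref{leading} gives
\begin{equation}\label{offC}
S(v)\le(1+s/2)A_X(v)\quad\text{if the center of $v$ is not contained in $C$.}
\end{equation}

\subsection{Proof of Theorem \ref{surfaces}}
If $\rho=1$, then the curve $C$ shows that $\delta(b)\le1$. If $\rho>1$, take the special point where $D\cdot C$ equals $m$, and the toric valuation with $v(t_1)=m$ and $v(t_2)=1$. It has $A_X(v)=m+1$, $v(D)\ge m$ and $S(v)=m(1+s)+1+s/2$. So
\[
A_X(v)-c\,v(D)-rS(v)\le rs\big(\rho(m+1-m/\lambda)-m-1/2\big)=0,
\]
and again $\delta(b)\le1$.

For the lower bound, note that $\lambda\ge2$ and $\rho\ge1$ give
\begin{equation}\label{cr}
c+r(1+s/2)\le1 .
\end{equation}
With \eqref{offC} and $v(D)\le A_X(v)$, this settles the valuations whose center is not contained in $C$.

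Let $p\in C$, and put $j=(D\cdot C)_p\le\lambda$. Put $a_1=r\sigma_1$ and $a_2=r\sigma_2$, so that $a_1\le1$, and $c+a_2\le1$ by \eqref{cr}. By Lemma \ref{leading}, it suffices to show that
\[
a_1C+cD+a_2B
\]
is log canonical at $p$ for every effective $\Q$-divisor $B\not\supset C$ with $(B\cdot C)_p\le1$. This is clear from inversion of adjunction if $j=0$. For $j\ge1$, inversion of adjunction shows that
\[
C+B,\qquad C+\tfrac1jD,\qquad\tfrac1jC+D
\]
are log canonical at $p$. We take convex combinations of these with weight $a_2$ on the first.

If $c\le(1-a_2)/j$, then a combination of the first two dominates our divisor. Otherwise $(1-a_2)/j<c\le1-a_2$, and there is a combination in which $D$ has coefficient exactly $c$. In it $C$ has coefficient $1+(1-a_2)/j-c$. This is at least $a_1$ if and only if
\[
js+\sigma_2-1\le s\rho\,(j+1-j/\lambda).
\]
At a nonspecial point this holds because $\sigma_2<1$ and $j\le\lambda$. At a special point it holds because $j\le m$ and $(j+1/2)/(j+1-j/\lambda)$ increases with $j$. Thus $\delta(b)=1$.

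The smallest value of $r(b)$ is $21\lambda/(25\lambda+2)$, obtained on $X_2$ with $m=\lambda$. This case occurs. Consider the sections of $-\lambda K_X$ whose restriction to $C$ vanishes to order at least $\lambda$ at a special point $p$. Since $-\lambda K_X-C$ is base point free, $p$ is their only base point, and the general one is smooth at $p$. By Bertini's theorem it is smooth everywhere. Finally $b=1-\lambda^{-1}+r(b)/\lambda$, which gives the value of $\epsilon$.\qed

\section{Relations to other work}\label{relations}

The necessity in Theorem \ref{main} is due to \cite{LS} and \cite{ADL}. What is new is the converse.

Song and Wang \cite{SW} proved that $R(X)$ is approached along pluri-anticanonical divisors. Liu, Xu and Zhuang \cite[Theorem 1.8]{LXZ} proved that it is the exact threshold for a general member of $|-\lambda K_X|$ when $\lambda$ is sufficiently divisible. On the manifolds of Theorem \ref{donaldson}, neither divisibility nor generality is needed.

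The invariant $R(X)$ has been computed for toric manifolds \cite{Li}, for $\PP^1$-bundles over Fano manifolds \cite{ZZ}, and for horospherical manifolds of Picard number one \cite{HKP}. The examples of \cite{HKP} already show that $R(X)$ can be arbitrarily small. Our use of a twisted projective bundle to move the barycenter follows the same principle as these computations. Branched covers are used to produce K\"ahler-Einstein metrics in \cite{LS}; here they serve to change the polarization.

When $D$ is K\"ahler-Einstein and its vector fields lift to $X$, Biquard and Guenancia \cite{BG} construct the metrics with $\beta$ slightly larger than $\beta_*$ and describe their limit. The passage from the stability of $D$ to that of $(X,(1-\beta_*)D)$, used at the end of Proposition \ref{lower}, is known; see \cite{ZZ,AZ}.

Two questions are not settled here. For $\lambda<1/2$ we realize all the intervals in Theorem \ref{small}(1), but we do not prove that the left endpoint is always $\beta_*$. We also do not determine the optimal $\epsilon$ in a fixed dimension $n\ge3$.

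\begin{thebibliography}{99}
\bibitem{AZ} H. Abban and Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022), e15.
\bibitem{Calabi} C. Araujo et al., \emph{The Calabi problem for Fano threefolds}, London Math. Soc. Lecture Note Ser. 485, 2023.
\bibitem{ADL} K. Ascher, K. DeVleming and Y. Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, Proc. Lond. Math. Soc. 128 (2024).
\bibitem{Berm} R. Berman, \emph{A thermodynamical formalism for Monge-Amp\`ere equations, Moser-Trudinger inequalities and K\"ahler-Einstein metrics}, Adv. Math. 248 (2013).
\bibitem{BBJ} R. Berman, S. Boucksom and M. Jonsson, \emph{A variational approach to the Yau-Tian-Donaldson conjecture}, J. Amer. Math. Soc. 34 (2021).
\bibitem{Bern} B. Berndtsson, \emph{A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015).
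\bibitem{BG} O. Biquard and H. Guenancia, \emph{Degenerating conic K\"ahler-Einstein metrics to the normal cone}, arXiv:2407.01150.
\bibitem{BJ} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).
\bibitem{CRZ} I. Cheltsov, Y. Rubinstein and K. Zhang, \emph{Basis log canonical thresholds, local intersection estimates, and asymptotically log del Pezzo surfaces}, Selecta Math. 25 (2019).
\bibitem{Do} S. Donaldson, \emph{K\"ahler metrics with cone singularities along a divisor}, in Essays in mathematics and its applications, Springer, 2012.
\bibitem{ELSV} L. Ein, R. Lazarsfeld, K. Smith and D. Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. 123 (2004).
\bibitem{FO} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018).
\bibitem{HKP} D. Hwang, S.-y. Kim and K.-D. Park, \emph{Greatest Ricci lower bounds of projective horospherical manifolds of Picard number one}, Ann. Global Anal. Geom. 64 (2023).
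\bibitem{JMR} T. Jeffres, R. Mazzeo and Y. Rubinstein, \emph{K\"ahler-Einstein metrics with edge singularities}, Ann. of Math. 183 (2016).
\bibitem{JP} D. Jeong and J. Park, \emph{Conical K\"ahler-Einstein metrics on K-unstable del Pezzo surfaces}, arXiv:2509.08627.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{Li} C. Li, \emph{Greatest lower bounds on Ricci curvature for toric Fano manifolds}, Adv. Math. 226 (2011).
\bibitem{LS} C. Li and S. Sun, \emph{Conical K\"ahler-Einstein metric revisited}, arXiv:1207.5011; Comm. Math. Phys. 331 (2014). Numbering refers to the arXiv version.
\bibitem{LXZ} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).
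\bibitem{SW} J. Song and X. Wang, \emph{The greatest Ricci lower bound, conical Einstein metrics and the Chern number inequality}, Geom. Topol. 20 (2016).
\bibitem{Sz} G. Sz\'ekelyhidi, \emph{A remark on conical K\"ahler-Einstein metrics}, Math. Res. Lett. 20 (2013).
\bibitem{Ti} G. Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. 101 (1990).
\bibitem{ZZ} K. Zhang and C. Zhou, \emph{Delta invariants of projective bundles and projective cones of Fano type}, Math. Z. 300 (2022).
\end{thebibliography}

\end{document}
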